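\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{T}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{C}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MG}{\mathrm{MG}}
\newcommand{\RMG}{\widehat{\mathrm{MG}}}

\title{On Hall's Interval in the Reduced Mordell--Gruber Spectrum.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Mordell constants of indecomposable lattices in $\R^n$, which form the reduced Mordell--Gruber spectrum of Shapira and Weiss. We prove that for every $n\ge3$ this spectrum contains an interval ending at $1$, even if one discards all lattices commensurable with decomposable ones. In dimension $n+88$ the reduced spectrum contains the whole interval between the infimum of the $n$-dimensional spectrum and $1$.
\end{abstract}

\section{Introduction}

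Sums and products of regular Cantor sets are the classical source of intervals in Diophantine spectra. In 1947 Hall (cf.\ \cite{H}) studied the sums and products of continued fractions with partial quotients at most $4$. His results imply that the Lagrange and Markov spectra contain a half-line. Those spectra concern planar lattices. Here we look for the same phenomenon in a spectrum defined for lattices of any dimension.

Let $\Lambda\subset\R^n$ be a lattice of covolume $|\Lambda|$. The box $\{x:|x_i|<T_i \text{ for all } i\}$, with half-sides $T_1,\dots,T_n$, is \emph{admissible} for $\Lambda$ if it contains no non-zero point of $\Lambda$. The \emph{Mordell constant} of $\Lambda$ is
$$\kappa(\Lambda)=\sup\left\{\frac{T_1\cdots T_n}{|\Lambda|}:\ \text{the box with half-sides } T_1,\dots,T_n \text{ is admissible}\right\}.$$
Minkowski's theorem on linear forms says that $\kappa(\Lambda)\le 1$. The set $\MG_n$ of all Mordell constants in dimension $n$ is the \emph{Mordell--Gruber spectrum}. Its infimum $\kappa_n$ is positive by a theorem of Siegel, and $\kappa_2=(5+\sqrt5)/10=0.7236\dots$ (cf.\ \cite{GL} and \cite{GR}).

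The planar spectrum is described by continued fractions. It contains the one-dimensional Dirichlet spectrum, and hence an interval $[c,1]$, the analogue of Hall's ray. The beginning of the ray in the Dirichlet spectrum was studied by Ivanov, whose bounds were recently improved by Lavrov (cf.\ \cite{La} and its references).

A lattice is \emph{decomposable} if it is the direct sum of two lattices lying in complementary non-zero coordinate subspaces. Since $\kappa(\Lambda\oplus\Z)=\kappa(\Lambda)$, every $\MG_n$ contains $\MG_2$ for a trivial reason. To remove such examples, Shapira and Weiss (cf.\ \cite{SW}) introduced the \emph{reduced spectrum}
$$\RMG_n=\{\kappa(\Lambda):\Lambda\subset\R^n \text{ is not decomposable}\}.$$
Using totally real number fields and homogeneous dynamics, they obtained isolation theorems and results on accumulation points of $\RMG_n$, extending work of Gruber and Ramharter. In particular, they showed that $1$ is an accumulation point. Number fields supply only countably many values. As far as we know, it was open for every $n\geq 3$ whether $\RMG_n$ contains an interval, or is even uncountable.

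The planar argument does not carry over directly. It uses large Cantor sets of bounded orbits of the diagonal group. For $n\ge3$, Einsiedler, Katok and Lindenstrauss (cf.\ \cite{EKL}) proved that the bounded orbits form a set of transversal dimension zero.

Call a lattice \emph{strongly indecomposable} if none of its sublattices of finite index is decomposable. Let $\MG_n^*\subset\RMG_n$ be the set of Mordell constants of these lattices. We prove the following theorem.\\

\noindent{\bf Main Theorem.} {\it
\begin{enumerate}
\item[(a)] For every $n\ge3$,
$$\Big[(30/31)^{\lfloor (n-1)/2\rfloor},\,1\Big]\subset \MG_n^*\subset\RMG_n .$$
\item[(b)] For every $n\ge1$,
$$[\kappa_n,1]\subset\RMG_{n+88}.$$
\item[(c)] For $n\ge3$ put $\beta_n=\min_{0<j<n}\kappa_j\kappa_{n-j}$. Then $\MG_n\cap(0,\beta_n)$ has Hausdorff dimension zero.
\end{enumerate}}

Let $h_n=\inf\{t:[t,1]\subset\RMG_n\}$ be the beginning of Hall's interval. The theorem gives $0.7236<h_3\le 30/31$ and
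$$\kappa_n\le\beta_n\le h_n\le\kappa_{n-88}\qquad(n>88).$$
The sequence $\kappa_n$ is submultiplicative, so $\lim h_n^{1/n}=\lim\kappa_n^{1/n}$. On the exponential scale, Hall's interval therefore reaches the bottom of the spectrum.\\

\noindent{\bf Remark:} We do not determine $h_n$, and the constants $30/31$ and $88$ are not optimized. All our lattices have non-zero points in proper coordinate subspaces. We do not know whether the Mordell constants of lattices without such points can fill an interval.

\section{Preliminaries}

\subsection{Preliminaries from the geometry of numbers}

The Mordell constant is invariant under invertible diagonal matrices and under permutations of the coordinates. We will use four more elementary properties.

\begin{enumerate}
\item[(P1)] $\kappa$ is lower semicontinuous. Indeed, an admissible box, slightly shrunk, is admissible for all nearby lattices.
\item[(P2)] $\kappa(\Lambda_1\oplus\Lambda_2)=\kappa(\Lambda_1)\kappa(\Lambda_2)$, because a product of two boxes is admissible exactly when both factors are. In particular $\kappa_{m+n}\le\kappa_m\kappa_n$.
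\item[(P3)] If $V$ is block upper triangular, with invertible diagonal blocks $V_j$ of sizes $n_j$, then $\kappa(V\Z^n)\ge\prod_j\kappa(V_j\Z^{n_j})$. Indeed, a product of admissible boxes is admissible, as one sees from the last non-zero block of an integer vector.
\item[(P4)] If $\Lambda\subset\Lambda^+$ has index two, then $\kappa(\Lambda^+)\le2\kappa(\Lambda)$, since every box admissible for $\Lambda^+$ is admissible for $\Lambda$.
\end{enumerate}

For $I\subset\{1,\dots,n\}$ let $\pi_I$ be the projection which sets the coordinates outside $I$ to zero. A lattice $\Lambda$ is decomposable if and only if $\pi_I\Lambda\subset\Lambda$ for some non-empty proper $I$. If $\Lambda$ has a decomposable sublattice of index $N$, then $N\pi_I\Lambda\subset\Lambda$ for some such $I$.

\subsection{Planar lattices and continued fractions}

To a sequence $\underline a=(a_i)_{i\in\Z}$ of positive integers we associate the lattice
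$$\Gamma(\underline a)=\Z(1,1)+\Z(\alpha,-\alpha'),\qquad \alpha=[a_0;a_1,\dots],\quad \alpha'=[0;a_{-1},a_{-2},\dots],$$
and the numbers
$$D_i(\underline a)=[a_i;a_{i+1},\dots]\cdot[a_{i-1};a_{i-2},\dots].$$
We call $D_i$ the value of the cut between $a_{i-1}$ and $a_i$. It is classical that $\Gamma(\underline a)$ has no non-zero point on the axes and that
\begin{equation}\label{planar}
\kappa(\Gamma(\underline a))=\sup_{i\in\Z}\frac{D_i(\underline a)}{1+D_i(\underline a)}.
\end{equation}
We recall the proof in the Appendix.

\section{Symmetric Planar Lattices and the Product of Two Regular Cantor Sets}

We call $\Gamma=\Gamma(\underline a)$ \emph{symmetric} if $a_{-i}=a_i$ for all $i$. In this case $\alpha-\alpha'=a_0$, so
\begin{equation}\label{sym}
(1,1)\in\Gamma\qquad\text{and}\qquad x+y\in\Z\quad\text{for all }(x,y)\in\Gamma .
\end{equation}
These two arithmetic properties will allow us to glue lattices in the next section. Here we show that symmetric lattices already produce an interval of values.

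\begin{T}\label{Tsym}
For every $t\in[30/31,1]$ there is a symmetric planar lattice $\Gamma$ with $\kappa(\Gamma)=t$.
\end{T}

We first need a version of Hall's theorem on products in which both factors are large. Let $C(4)$ be the set of numbers $[0;x_1,x_2,\dots]$ with all $x_i\in\{1,2,3,4\}$. Its extreme points are
$$A=\tfrac12(\sqrt2-1)=0.2071\dots,\qquad B=2(\sqrt2-1)=0.8284\dots.$$
We use the following criterion (cf.\ \cite{H} and \cite[Chapter 4]{CF}).\\

\noindent{\bf Theorem [H].} {\it Let a Cantor set $E$ be obtained from a compact interval $I$ by removing open intervals one at a time. Suppose that each removed interval is no longer than either of the two closed intervals left beside it at that step. Then $E+E=I+I$.}

\begin{Le}\label{Lprod}
Every real $D\ge28$ can be written as $D=(a+x)(b+y)$, with integers $a,b\ge5$ and $x,y\in C(4)$.
\end{Le}

\begin{proof}[\bf Proof]
For an integer $R\ge5$ put $F_R=\{5,\dots,R\}+C(4)$. We check that $\log F_R$ satisfies the hypothesis of Theorem [H].

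First remove the gaps $(k+B,k+1+A)$, for $5\le k<R$. The closed intervals beside such a gap contain $[k+A,k+B]$ and $[k+1+A,k+1+B]$, and
$$\frac{B-A}{1+A-B}>1.64 .$$
On $[k,k+2]$ the derivative of the logarithm varies by a factor at most $7/5<1.64$. So the hypothesis holds for these gaps.

Next remove the gaps of each $k+C(4)$, generation by generation. The points of $C(4)$ with $m\geq0$ prescribed initial digits are
$$\frac{p_m\xi+p_{m-1}}{q_m\xi+q_{m-1}},\qquad \xi\in\{1,2,3,4\}+C(4),$$
where $p_m/q_m$ denotes the $m$-th convergent. The points with parameters $\xi,\xi'$ are at distance
$$\frac{|\xi-\xi'|}{q_m^2(\xi+\vartheta)(\xi'+\vartheta)},\qquad \vartheta=\frac{q_{m-1}}{q_m}\in[0,1].$$
Remove the parameter gaps $(j+B,j+1+A)$ in the order $j=1,2,3$. The intervals beside the $j$-th gap have parameters $[j+A,j+B]$ and $[j+1+A,4+B]$. The ratios of their lengths to the length of the gap are
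$$\frac{B-A}{1+A-B}\cdot\frac{j+1+A+\vartheta}{j+A+\vartheta}
\qquad\text{and}\qquad
\frac{3-j+B-A}{1+A-B}\cdot\frac{j+B+\vartheta}{4+B+\vartheta}.$$
The first exceeds $1.64$. The second is smallest for $\vartheta=0$, where it exceeds $2.6$, $2.5$ and $1.3$ for $j=1,2,3$, respectively. On $[k,k+1]$ the derivative of the logarithm varies by a factor at most $6/5<1.3$. So the hypothesis holds for these gaps too.

Thus $F_R\cdot F_R=[(5+A)^2,(R+B)^2]$. Since $(5+A)^2<28$ and $R$ is arbitrary, the lemma follows.
\end{proof}

A symmetric sequence has only one free half, so we cannot prescribe both of its tails. We place longer and longer pieces of the two desired tails in that half. This concatenation is a standard device for Lagrange spectra (cf.\ \cite{CF}, and \cite[Section 4]{RM} for horseshoes). Since (\ref{planar}) is a supremum and not an upper limit, we also need every approximation to fall below the target value. A separating digit of the right parity achieves this.

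\begin{proof}[\bf Proof of Theorem \ref{Tsym}]
For $t=1$ take any unbounded symmetric sequence. Otherwise write $t=D/(1+D)$ with $D\ge30$. By Lemma \ref{Lprod}, $D=(a+x)(b+y)$, where $a,b\ge5$ and $x=[0;x_1,x_2,\dots]$, $y=[0;y_1,y_2,\dots]$ belong to $C(4)$. Put
$$w_k=(y_{2k},\dots,y_1,\,b,\,a,\,x_1,\dots,x_{2k}),$$
and let $\underline a$ be the symmetric sequence with
$$(a_0,a_1,a_2,\dots)=(5,w_1,5,w_2,5,w_3,\dots).$$
By symmetry it suffices to consider the cuts to the right of $a_0$.

The cut between $b$ and $a$ in $w_k$ has value
$$[a;x_1,\dots,x_{2k},5,\dots]\cdot[b;y_1,\dots,y_{2k},5,\dots].$$
Increasing a partial quotient of odd index decreases a continued fraction, and $5>x_{2k+1},y_{2k+1}$. Hence this value is less than $D$. It tends to $D$ as $k\to\infty$.

The cut between $a$ and $x_1$ has value less than $5(a+1/5)$. This is less than $D$, because $x>1/5$ and $b\ge5$. The same holds for the cut between $y_1$ and $b$.

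Every other cut separates a digit at most $5$ from a digit at most $4$. Its value is less than $6\cdot5\le D$.

Therefore $\sup_iD_i(\underline a)=D$, and (\ref{planar}) gives $\kappa(\Gamma(\underline a))=t$.
\end{proof}

\section{The Mordell Constant of Glued Lattices}

In this section we give two ways of making a direct sum indecomposable while keeping an exact formula for its Mordell constant.

\subsection{Gluing by a Character of Infinite Order}

Let $\Gamma$ be a symmetric planar lattice and let $r,s\ge1$. Write the points of $\R^{2r+s}$ as $(v_1,\dots,v_r;z_1,\dots,z_s)$, with $v_i=(x_i,y_i)\in\R^2$. Define
$$\Lambda_{r,s}(\Gamma)=\big\{(v_1,\dots,v_r;z):\ v_i\in\Gamma,\ \ z_j\equiv x_1+\dots+x_r \!\!\pmod 1\ \text{ for all } i,j\big\}.$$
This is a lattice of covolume $|\Gamma|^r$. For example,
$$\Lambda_{1,1}(\Gamma)=\{(p+\alpha q,\ p-\alpha' q,\ m+\alpha q):p,q,m\in\Z\}.$$

By (\ref{sym}), the character $(x,y)\mapsto x \bmod 1$ of $\Gamma$ is also given by $-y\bmod 1$. It is therefore small near both axes. Extensions of planar lattices which become asymptotically rational under the diagonal group were used by Shapira to construct irregular diagonal orbits (cf.\ \cite{Sh}). We need an exact estimate along the whole orbit.

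\begin{T}\label{Tglue}
The lattice $\Lambda=\Lambda_{r,s}(\Gamma)$ is strongly indecomposable, and $\kappa(\Lambda)=\kappa(\Gamma)^r$.
\end{T}

\begin{proof}[\bf Proof]
If a rectangle $R$ is admissible for $\Gamma$, then $R^r\times(-1,1)^s$ is admissible for $\Lambda$. So $\kappa(\Lambda)\ge\kappa(\Gamma)^r$.

Conversely, take a box admissible for $\Lambda$, with half-sides $S_i$, $T_i$, $H_j$ in the coordinates $x_i$, $y_i$, $z_j$. We first normalize it.

The unit vector of each $z_j$-axis belongs to $\Lambda$, so $H_j\le1$. The point with $v_i=(1,1)$ and all other coordinates zero belongs to $\Lambda$, so $\min(S_i,T_i)\le1$. By (\ref{sym}), the involution
$$(x,y)\mapsto(-y,-x)=(x,y)-(x+y)(1,1)$$
preserves $\Gamma$ and preserves $x \bmod 1$. Applied to $v_i$ alone, it preserves $\Lambda$ and exchanges $S_i$ with $T_i$. Permutations of $v_1,\dots,v_r$ also preserve $\Lambda$. So we may assume
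$$S_1,\dots,S_r\le1,\qquad T_1\le T_2\le\dots\le T_r.$$
Put $S_{r+1}=\min_jH_j\le1$.\\

\noindent{\it Claim:} For $1\le i<k\le r+1$, the rectangle with half-sides $\min(S_i,S_k)$ and $T_i$ is admissible for $\Gamma$.

Suppose that it contains a non-zero $v=(x,y)\in\Gamma$. If $k\le r$, take the point with $v_i=v$, $v_k=-v$ and all other coordinates zero. If $k=r+1$, take the point with $v_i=v$, $z=(x,\dots,x)$ and all other coordinates zero. In both cases we get a non-zero point of $\Lambda$ in the box; in the first case we use $T_i\le T_k$. This contradiction proves the claim.\\

Let $M_i=\max(S_i,\dots,S_{r+1})$. Choosing $k>i$ with $S_k=M_{i+1}$, we get from the claim
$$\frac{S_iM_{i+1}}{M_i}\,T_i=\min(S_i,M_{i+1})\,T_i\le\kappa(\Gamma)|\Gamma|\qquad(1\le i\le r).$$
The product of these inequalities telescopes to
$$\frac{S_{r+1}}{M_1}\prod_{i=1}^rS_iT_i\le\kappa(\Gamma)^r|\Lambda|.$$
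Since $M_1\le1$ and $H_1\cdots H_s\le S_{r+1}$, the product of all the half-sides is at most $\kappa(\Gamma)^r|\Lambda|$. Hence $\kappa(\Lambda)=\kappa(\Gamma)^r$.

Now suppose that $N\pi_I\Lambda\subset\Lambda$ for some $N\ge1$. The same then holds for the complement of $I$. Fix $i$, and let $P\in\Lambda$ be the point with $v_i=(\alpha,-\alpha')$, $z=(\alpha,\dots,\alpha)$ and all other coordinates zero.

The coordinates $x_i$ and $y_i$ lie on the same side of the partition. Otherwise the $i$-th component of $N\pi_IP$ would be a non-zero point of $\Gamma$ on an axis. Say that both lie in $I$. If some $z_j$ were outside $I$, then $N\pi_IP\in\Lambda$ would give $0\equiv N\alpha\pmod1$, which is impossible because $\alpha$ is irrational.

So for every $i$, the coordinates $x_i,y_i,z_1,\dots,z_s$ lie on the same side. As $s\ge1$, the partition is trivial. Thus $\Lambda$ is strongly indecomposable.
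\end{proof}

\subsection{Gluing of Index Two}

The second construction applies to arbitrary summands. For a lattice $\Lambda$ and $u\in\Lambda\setminus2\Lambda$, put
$$\rho(\Lambda,u)=\frac{\kappa(\Lambda+\Z\,u/2)}{\kappa(\Lambda)}.$$
By (P4) and Minkowski's theorem,
\begin{equation}\label{rho}
\rho(\Lambda,u)\le\min\{2,\,1/\kappa(\Lambda)\}.
\end{equation}

\begin{Le}\label{Ltwo}
Let $\Lambda^0=\Lambda_1\oplus\dots\oplus\Lambda_k$ and $u=(u_1,\dots,u_k)$, with $u_i\in\Lambda_i\setminus2\Lambda_i$ for every $i$. Then
$$\kappa(\Lambda^0+\Z\,u/2)=\Big(\max_i\rho(\Lambda_i,u_i)\Big)\prod_{i=1}^k\kappa(\Lambda_i).$$
\end{Le}

\begin{proof}[\bf Proof]
The non-trivial coset $\Lambda^0+u/2$ is the product of the cosets $\Lambda_i+u_i/2$. So a box $B_1\times\dots\times B_k$ is admissible exactly when each $B_i$ is admissible for $\Lambda_i$ and at least one $B_i$ is admissible for $\Lambda_i+\Z\,u_i/2$. Adjoining $u/2$ halves the covolume of $\Lambda^0$, and adjoining $u_i/2$ halves that of $\Lambda_i$. Therefore
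$$\kappa(\Lambda^0+\Z\,u/2)=\max_i\ \kappa(\Lambda_i+\Z\,u_i/2)\prod_{j\ne i}\kappa(\Lambda_j).\qedhere$$
\end{proof}

We want the maximum in Lemma \ref{Ltwo} to stay fixed while some planar summands vary. For this we add one summand with a larger ratio $\rho$. Let
$$\Phi=\Gamma(\dots,1,1,1,\dots),\qquad e=(1,1).$$
The lattice $\Phi$ is the standard embedding of $\Z[(1+\sqrt5)/2]$ in the plane. The lattice $\Phi^+=\Phi+\Z\,e/2$ is the embedding of $\frac12\Z[\sqrt5]$, that is, $\Phi^+=\frac12\Gamma(\dots,4,4,4,\dots)$. By (\ref{planar}),
\begin{equation}\label{gold}
\kappa(\Phi)=0.7236\dots,\qquad\kappa(\Phi^+)=0.9472\dots,\qquad\rho(\Phi,e)>1.3 .
\end{equation}

\begin{Le}\label{Lint}
For every lattice $L\subset\R^n$ there is a number $\tau(L)$ such that
$$0.94\,\kappa(L)\le\tau(L)\le1.45\,\kappa(L)\qquad\text{and}\qquad[\tau(L)/4,\ \tau(L)]\subset\RMG_{n+88}.$$
\end{Le}

\begin{proof}[\bf Proof]
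The sets $I$ with $\pi_IL\subset L$ form a Boolean algebra, and $L$ is the direct sum of its projections to the atoms. Choose a primitive vector in each of these summands, and let $u_L$ be their sum. Put
$$\tau(L)=\max\{\rho(L,u_L),\,\rho(\Phi,e)\}\,\kappa(\Phi)\,\kappa(L).$$
The bounds on $\tau(L)$ follow from (\ref{rho}) and (\ref{gold}).

Given $t\in[30/31,1]$, take $\Gamma$ with $\kappa(\Gamma)=t$ from Theorem \ref{Tsym}. In $\R^{n+88}$ consider
$$\Lambda^0=L\oplus\Phi\oplus\Gamma^{43},\qquad u=(u_L,e,e,\dots,e),\qquad\Lambda=\Lambda^0+\Z\,u/2 .$$
By (\ref{rho}), $\rho(\Gamma,e)\le31/30<\rho(\Phi,e)$. So Lemma \ref{Ltwo} gives
$$\kappa(\Lambda)=\tau(L)\,t^{43}.$$
Since $(30/31)^{43}<1/4$, these values cover $[\tau(L)/4,\tau(L)]$.

It remains to show that $\Lambda$ is indecomposable. Suppose that $\pi_I\Lambda\subset\Lambda$, with $I$ non-empty and proper. The projection of $\Lambda$ to the plane of $\Phi$ is $\Phi^+$, which has no non-zero point on the axes. So both coordinates of this plane lie on the same side of the partition. Passing to the complement if necessary, we assume that they lie outside $I$.

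Every point of $\Lambda\setminus\Lambda^0$ has a non-zero component in that plane. Hence $\pi_I\Lambda\subset\Lambda^0$. It follows that $I$ is a union of atoms of $\Lambda^0$ and that $\pi_Iu\in2\Lambda^0$. But the atoms of $\Lambda^0$ are those of $L$ together with the $44$ planes, and $u$ has a primitive component in each of them. This is a contradiction.
\end{proof}

\section{The Main Theorem}

Two more lemmas are needed. The first lets us climb from the bottom of the spectrum by steps of bounded ratio.

\begin{Le}\label{Lchain}
Every lattice $L_0\subset\R^n$ begins a finite chain $L_0\subset L_1\subset\dots\subset L_J$ of inclusions of index two, with $\kappa(L_J)>1/2$.
\end{Le}

\begin{proof}[\bf Proof]
After scaling, $L_0=g\Z^n$ with $g\in SL_n(\R)$. The group $SL_n(\Z[1/2])$ is dense in $SL_n(\R)$, because the latter is generated by elementary matrices. By (P1) and $\kappa(\Z^n)=1$, there is $\gamma\in SL_n(\Z[1/2])$ with $\kappa(g\gamma\Z^n)>1/2$. For large $m$, the lattice $2^{-m}g\gamma\Z^n$ contains $L_0$ with index $2^{mn}$. A composition series of the quotient gives the chain.
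\end{proof}

Let $X_n$ be the space of lattices of covolume one, and let $\mathcal A$ be the group of positive diagonal matrices of determinant one.

\begin{Le}\label{Lbdd}
If $\Lambda\in X_n$ and the orbit $\mathcal A\Lambda$ is unbounded, then $\kappa(\Lambda)\ge\beta_n$.
\end{Le}

\begin{proof}[\bf Proof]
Take $\Lambda_k\in\mathcal A\Lambda$ leaving every compact set. Choose reduced bases $b_1,\dots,b_n$ of $\Lambda_k$, so that $|b_1|\le\dots\le|b_n|$ and $1\le\prod|b_i|\le C(n)$. By Mahler's criterion, $|b_1|\to0$.

Pass to a subsequence along which each ratio $|b_{i+1}|/|b_i|$ is bounded or tends to infinity. This divides the indices into $p\ge2$ consecutive blocks, of sizes $n_1,\dots,n_p$. Let $d_k$ be the diagonal matrix whose entries in each block equal the length of the first basis vector of that block. The matrix with columns $b_i$ is $G_kd_k$, where $G_k$ is bounded and $|\det G_k|$ is bounded below. So we may assume that $G_k$ tends to an invertible matrix $G$.

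After permuting the coordinates, all leading principal minors of $G$ are non-zero. For large $k$ we then have $G_k=N_kU_k$, with $N_k$ block lower unipotent and $U_k$ block upper triangular. Both factors converge to invertible matrices. Now
$$d_k^{-1}\Lambda_k=(d_k^{-1}N_kd_k)(d_k^{-1}U_kd_k)\Z^n .$$
The first factor tends to the identity. The second is block upper triangular and has the same diagonal blocks as $U_k$. Subtracting from each column an integer combination of the columns of earlier blocks, we make it bounded without changing the lattice.

Along a subsequence, therefore, $d_k^{-1}\Lambda_k\to V\Z^n$, where $V$ is invertible and block upper triangular. By (P1), (P3) and (P2),
$$\kappa(\Lambda)\ge\kappa(V\Z^n)\ge\kappa_{n_1}\cdots\kappa_{n_p}\ge\kappa_{n_1}\kappa_{n-n_1}\ge\beta_n.\qedhere$$
\end{proof}

For part (c) we also use the following result. It is \cite[Theorem 1.6]{EKL}, restated by means of Mahler's criterion.\\

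\noindent{\bf Theorem [EKL].} {\it For $n\ge3$, the set of $\Lambda\in X_n$ with bounded $\mathcal A$-orbit has Hausdorff dimension $n-1$, and has Hausdorff dimension zero transversally to the $\mathcal A$-orbits.}

\subsection{Proof of the Main Theorem}

\noindent(a) Put $r=\lfloor(n-1)/2\rfloor$ and $s=n-2r$, so that $r,s\ge1$. Let $t\in[(30/31)^r,1]$. Theorem \ref{Tsym} gives a symmetric lattice $\Gamma$ with $\kappa(\Gamma)=t^{1/r}$. By Theorem \ref{Tglue}, the lattice $\Lambda_{r,s}(\Gamma)\subset\R^n$ is strongly indecomposable and has Mordell constant $t$.\\

\noindent(b) By (a), $[1/4,1]\subset\RMG_{n+88}$. So let $\kappa_n\le t<1/4$. Choose $L_0\subset\R^n$ with $\kappa(L_0)\le2\kappa_n$, take the chain of Lemma \ref{Lchain}, and put $\tau_j=\tau(L_j)$. By Lemma \ref{Lint} and (P4),
$$\tau_0\le2.9\,\kappa_n<4t,\qquad\tau_{j+1}\le\frac{2\cdot1.45}{0.94}\,\tau_j<4\tau_j,\qquad\tau_J>0.47>t .$$
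Let $j$ be the first index with $\tau_j\ge t$. Then $\tau_j<4t$, so
$$t\in[\tau_j/4,\tau_j]\subset\RMG_{n+88}.$$

\noindent(c) For $\Lambda\in X_n$ put $f(\Lambda)=\min\{\|v\|_\infty^n:v\in\Lambda\setminus\{0\}\}$. The function $f$ is locally Lipschitz, and $\kappa(\Lambda)=\sup_{a\in\mathcal A}f(a\Lambda)$.

Fix a small compact neighborhood $\Omega$ of the identity in $\mathcal A$, and a small closed ball $\mathcal B$ about $0$ in the space of matrices with zero diagonal. Countably many sets
$$\{a\exp(Y)\Delta_j:a\in\Omega,\ Y\in\mathcal B\},\qquad \Delta_j\in X_n,$$
cover $X_n$. The functions
$$F_j(Y)=\max_{a\in\Omega}f(a\exp(Y)\Delta_j)$$
are Lipschitz on $\mathcal B$. Let $E_j$ be the set of $Y\in\mathcal B$ for which $\exp(Y)\Delta_j$ has a bounded $\mathcal A$-orbit. By Theorem [EKL], $E_j$ has Hausdorff dimension zero.

Suppose that $t=\kappa(\Lambda)<\beta_n$, with $\Lambda\in X_n$. By Lemma \ref{Lbdd}, the closure of $\mathcal A\Lambda$ is compact. The maximum of $f$ on this closure is $t$, and it is attained at some lattice $a\exp(Y)\Delta_j$ with $a\in\Omega$ and $Y\in\mathcal B$. The closure is $\mathcal A$-invariant, so $Y\in E_j$ and $F_j(Y)=t$. Hence
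$$\MG_n\cap(0,\beta_n)\subset\bigcup_jF_j(E_j),$$
and this set has Hausdorff dimension zero. \hfill$\square$

\section{Appendix}

\subsection{The Mordell Constant of a Planar Lattice}

We prove (\ref{planar}). Put $v_{-1}=(\alpha,-\alpha')$ and $v_0=(1,1)$, and define $v_i$ for all $i\in\Z$ by $v_{i+1}=v_{i-1}-a_iv_i$. Any two consecutive vectors form a basis of $\Gamma=\Gamma(\underline a)$. By induction in both directions, $v_i=(P_i,(-1)^iQ_i)$, where $P_i,Q_i>0$ and
$$\frac{P_{i-1}}{P_i}=[a_i;a_{i+1},\dots],\qquad\frac{Q_i}{Q_{i-1}}=[a_{i-1};a_{i-2},\dots].$$
As $i$ runs through $\Z$, $P_i$ decreases from $\infty$ to $0$ and $Q_i$ increases from $0$ to $\infty$. Moreover,
$$|\Gamma|=P_{i-1}Q_i+P_iQ_{i-1}.$$

Let $R_i$ be the rectangle with half-sides $P_{i-1}$ and $Q_i$. Consider a non-zero point $mv_{i-1}+lv_i$ of $\Gamma$. If $m\ne0$ and $ml\ge0$, its first coordinate has modulus at least $P_{i-1}$. Otherwise its second coordinate has modulus at least $Q_i$. So $R_i$ is admissible. These rectangles cover both axes, so $\Gamma$ has no non-zero point on an axis.

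Conversely, let $S,T$ be the half-sides of an admissible rectangle. Choose $i$ with $P_i<S\le P_{i-1}$. Since $v_i$ is not in the rectangle, $T\le Q_i$, so the rectangle is contained in $R_i$. Therefore
$$\kappa(\Gamma)=\sup_i\frac{P_{i-1}Q_i}{P_{i-1}Q_i+P_iQ_{i-1}}=\sup_i\frac{D_i(\underline a)}{1+D_i(\underline a)}.$$

\begin{thebibliography}{EKL}

\bibitem[CF]{CF} T. W. Cusick and M. E. Flahive, \emph{The Markoff and Lagrange Spectra}, Math. Surveys and Monographs 30, Amer. Math. Soc., 1989.

\bibitem[EKL]{EKL} M. Einsiedler, A. Katok and E. Lindenstrauss, Invariant measures and the set of exceptions to Littlewood's conjecture, \emph{Ann. of Math.} 164 (2006), 513--560.

\bibitem[GL]{GL} P. M. Gruber and C. G. Lekkerkerker, \emph{Geometry of Numbers}, 2nd ed., North-Holland, 1987.

\bibitem[GR]{GR} P. M. Gruber and G. Ramharter, Beitr\"age zum Umkehrproblem f\"ur den Minkowskischen Linearformensatz, \emph{Acta Math. Acad. Sci. Hungar.} 39 (1982).

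\bibitem[H]{H} M. Hall, On the sum and product of continued fractions, \emph{Ann. of Math.} 48 (1947), 966--993.

\bibitem[La]{La} M. Lavrov, Gaps, isolated points, and the origin of the ray in the one-dimensional Dirichlet spectrum, arXiv:2610.03787.

\bibitem[RM]{RM} S. A. Roma\~na Ibarra and C. G. Moreira, On the Lagrange and Markov dynamical spectra, arXiv:1310.3903.

\bibitem[Sh]{Sh} U. Shapira, A solution to a problem of Cassels and Diophantine properties of cubic numbers, \emph{Ann. of Math.} 173 (2011), 543--557.

\bibitem[SW]{SW} U. Shapira and B. Weiss, On the Mordell--Gruber spectrum, \emph{Int. Math. Res. Not.} (2015).

\end{thebibliography}

\end{document}
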